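# THE EXACT THRESHOLD FOR RATIO OPTIMALITY IN COMPOUND ESTIMATION OF NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

A vector $\boldsymbol\mu\in\mathbb R^n$ is to be estimated from independent observations $Y_i\sim N(\mu_i,1)$. Let $R^*$ be the total risk of the best simple symmetric rule for $\boldsymbol\mu$, and let $N$ be the number of intervals $[j,j+1)$ that contain a coordinate of $\boldsymbol\mu$.

We construct an estimator whose risk, for every $n$ and every $\boldsymbol\mu$, is at most $R^*+CN\lambda^{2/3}\log^9\lambda$, where $\lambda=3+R^*/N$ and $C$ is an absolute constant. It attains $R^*$ up to a factor $1+o(1)$ whenever $R^*/N\to\infty$, and so, for bounded means, whenever $R^*\to\infty$. Earlier results required $R^*$ to exceed a power of $n$ or of $\log n$. The exponent $2/3$ is best possible, and some logarithmic factor is necessary.

For means in $[-C_n,C_n]$ we find the exact threshold. Ratio optimality is attainable if and only if the oracle risk is of larger order than $1+(2C_n-\sqrt{2\log n}-\sqrt{2\log\log n})_+$.

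**1. Introduction.** Let $Y_i\sim N(\mu_i,1)$, $i=1,\dots,n$, be independent. The risk of an estimator $\Delta=\Delta(Y)$ of $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$ is $R(\boldsymbol\mu,\Delta)=E_{\boldsymbol\mu}\sum_i(\Delta_i-\mu_i)^2$.

*Compound decision theory.* An estimator is simple symmetric if $\Delta_i=\delta(Y_i)$ for one function $\delta$. Let $R^*(\boldsymbol\mu)$ be the least risk of such an estimator when $\delta$ may depend on $\boldsymbol\mu$. This benchmark goes back to Robbins (1951, 1956). In sparse problems it is much smaller than $n$, so the comparison should be made through a ratio. A sequence $\Delta_n$ is *ratio optimal* on $\Theta_n\subset\mathbb R^n$ if

$$
\limsup_{n\to\infty}\ \sup_{\boldsymbol\mu\in\Theta_n}\frac{R(\boldsymbol\mu,\Delta_n)}{R^*(\boldsymbol\mu)}\le1. \tag{1}
$$

Following work of Zhang (1997) on Fourier kernels, Brown and Greenshtein (2009, Theorem 1) proved (1) for a normal kernel estimator. They assumed that $\max_i|\mu_i|\le C_n=n^{o(1)}$ and that $R^*>n^\varepsilon$ for some $\varepsilon>0$. Jiang and Zhang (2009, Theorem 1) proved (1) for the plug-in rule based on the nonparametric maximum likelihood estimator (NPMLE), provided that

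$$
\frac{R^*}{\max(C_n,\sqrt{\log n})\,(\log n)^{9/2}}\to\infty. \tag{2}
$$

They also treated weak $\ell_p$ balls. Ignatiadis and Kankanala (2026) study nonparametric Bayes rules in the compound problem with bounded means.

*Empirical Bayes.* More is known when the means are drawn independently from a prior on a fixed compact interval. The minimax excess of the total risk over the Bayes risk then has order $(\log n/\log\log n)^2$. The lower bound is due to Polyanskiy and Wu (2021) and the upper bound to Chen and Wu (2026). Hundrieser and Manole (2026) show that the NPMLE attains this rate. These results give ratio optimality once the total Bayes risk is of larger order than $(\log n/\log\log n)^2$.

*Sparse estimation problems.* All of these conditions exclude problems in which the oracle risk grows slowly. We show that no power of $\log n$ is needed, and no bound on the means. What matters is the ratio of $R^*$ to

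$$
N(\boldsymbol\mu)=\#\{j\in\mathbb Z:\ \mu_i\in J_j\text{ for some }i\},\qquad J_j=[j,j+1).
$$

For instance, if the means take a bounded number of values, of any size and in any proportions, then $R^*\to\infty$ suffices. In both settings above we replace the earlier sufficient conditions by weaker ones, and in the setting of Brown and Greenshtein by one that is also necessary (Theorem 2).

*Permutation invariant procedures.* The best permutation invariant rule is a stronger benchmark. Its distance from $R^*$ is studied by Greenshtein and Ritov (2009), Han and Niles-Weed (2024) and Liang and Han (2025). Proposition 1 shows that our inequality cannot hold for that benchmark.

Section 2 defines the estimator, Section 3 gives the upper bounds, and Section 4 gives the lower bounds. We write $A\lesssim B$ for $A\le CB$. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line. The standard normal density and distribution function are $\phi$ and $\Phi$.

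**2. Bayes rules and the estimator.** For a nonzero finite measure $H$ on $\mathbb R$, put

$$
f_H(y)=\int\phi(y-u)H(du),\qquad s_H=f_H'/f_H,\qquad \delta_H(y)=y+s_H(y).
$$

Then $\delta_H$ is the posterior mean under $H$, and $V_H=\delta_H'\ge0$ is the posterior variance. The unnormalized Bayes risk is $\rho(H)=\int V_Hf_H\le H(\mathbb R)$, and we set $\rho(0)=0$. For every function $\delta$,

$$
\iint(\delta(y)-u)^2\phi(y-u)\,H(du)\,dy=\rho(H)+\int(\delta-\delta_H)^2f_H. \tag{3}
$$

Applying (3) to $H$ and to $H'$, with $\delta=\delta_{H+H'}$, gives

$$
\rho(H+H')=\rho(H)+\rho(H')+\int(\delta_H-\delta_{H'})^2\frac{f_Hf_{H'}}{f_H+f_{H'}}. \tag{4}
$$

Thus $\rho$ is homogeneous, superadditive and increasing.

Let $\epsilon_u$ be the unit mass at $u$ and $G_{\boldsymbol\mu}=\sum_i\epsilon_{\mu_i}$. By (3), $R^*(\boldsymbol\mu)=\rho(G_{\boldsymbol\mu})$. If the $\mu_i$ are drawn independently from $\pi$, then $ER^*(\boldsymbol\mu)\le n\rho(\pi)$, because $\delta_\pi$ is available to the oracle.

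Let $\mathcal M_n$ consist of the measures $\sum_{i=1}^k\epsilon_{\nu_i}$ with $1\le k\le n$. For $H\in\mathcal M_n$, let $N(H)$ be the number of intervals $J_j$ of positive mass. Let $d_H(\cdot)$ be the distance of a point or set from the support of $H$, and write $f_H(I)=\int_If_H$. A *dyadic interval* is a set $[k2^{-m},(k+1)2^{-m})$ with $k\in\mathbb Z$ and $m\ge0$.

Given $A\subset\{1,\dots,n\}$, let $X(I)=\#\{i\in A:Y_i\in I\}$. We measure the fit of $H\in\mathcal M_n$ to these counts by

$$
D(H)=\sum_{I\text{ dyadic}}|I|^2\left[\frac1{(1+d_H(I))^2}+\frac{1\{X(I)\ge1\}}{X(I)}\right]\exp\left\{\frac{(\sqrt{X(I)}-\sqrt{f_H(I)})^2}{16}\right\}, \tag{5}
$$

where $0/0=0$. The exponential is at most $e^{n/16}$, so the series converges. By dominated convergence, $D(H)$ and $\rho(H)$ are continuous in the atoms of $H$.

Enumerate the members of $\mathcal M_n$ with rational atoms. Let $\hat Q_A$ be the first one for which

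$$
D(\hat Q_A)+\rho(\hat Q_A)\le1+\inf_{H\in\mathcal M_n}\{D(H)+\rho(H)\}.
$$

So we prefer, among the priors that fit the counts, one with small Bayes risk. We do not shrink where the fitted density is very low. That is, we use the rule

$$
\tilde\delta_Q(y)=\begin{cases}\delta_Q(y),&\text{if }(1+|s_Q(y)|)^4f_Q(y)\ge1,\\ y,&\text{otherwise.}\end{cases} \tag{6}
$$

Finally, let $\hat\Delta_i$ be the average of $\tilde\delta_{\hat Q_A}(Y_i)$ over the $2^{n-1}$ sets $A$ that do not contain $i$. The estimator $\hat\Delta$ is nonrandomized and uses no information about $\boldsymbol\mu$.

REMARK 1 (*On the origin of the ingredients*). Sample splitting is standard. Regularizing a Bayes rule at low density follows Zhang (1997) and Jiang and Zhang (2009). Choosing the simplest density that fits the interval counts is in the spirit of Davies and Kovac (2004). Step 3 of the proof of Lemma 3 is a local version of an idea of Chen and Wu (2026), who bound regret by polynomial approximation and a Bernstein inequality. The dependence on $n$ is removed by the weights in (5), the penalty $\rho$, and Steps 4–6 of that proof, which charge the error to the local Bayes risk.

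**3. Optimality in compound decision.** Our main result places no condition on $\boldsymbol\mu$.

THEOREM 1. *For every $n\ge1$ and $\boldsymbol\mu\in\mathbb R^n$, with $N=N(\boldsymbol\mu)$ and $\lambda=3+R^*(\boldsymbol\mu)/N$,*

$$
R(\boldsymbol\mu,\hat\Delta)\le R^*(\boldsymbol\mu)+CN\min\{\lambda^{2/3},\log 2n\}\log^9\lambda. \tag{7}
$$

*In particular, $\hat\Delta$ is ratio optimal on any sets $\Theta_n$ for which $\inf_{\Theta_n}R^*/N\to\infty$.*

If $\max_i|\mu_i|\le C_n$, then $N\le2C_n+2$, so (2) may be replaced by $R^*/(1+C_n)\to\infty$. The exact condition is weaker still. For $n\ge3$ put

$$
a_n=\sqrt{2\log n}+\sqrt{2\log\log n},\qquad \tau_n=1+(2C_n-a_n)_+. \tag{8}
$$

THEOREM 2. *Let $C_n\ge1$ and $0<r_n=o(n)$, and let*

$$
\Theta_n=\{\boldsymbol\mu\in[-C_n,C_n]^n:\ R^*(\boldsymbol\mu)\ge r_n\}.
$$

*If $r_n/\tau_n\to\infty$, then $\hat\Delta$ is ratio optimal on $\Theta_n$. Otherwise no sequence of estimators is.*

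REMARK 2. The restrictions $C_n\ge1$ and $r_n=o(n)$ are used only for necessity. They rule out degenerate classes on which the estimator $0$ or the estimator $Y$ is already ratio optimal.

REMARK 3 (*What is not claimed*). We do not know an efficient way to compute $\hat\Delta$, and we do not claim (7) for the kernel estimator or the NPMLE. Theorem 3 shows that the best power of $\log\lambda$ in (7) lies between $2/3$ and $9$; we do not determine it. The bound (7) gives $R-R^*\lesssim N\log^{10}(2n)$ for every deterministic $\boldsymbol\mu$. For a compactly supported prior with Bayes risk of order $n$, the additive bound of Chen and Wu (2026) is sharper.

The proof of Theorem 1 rests on three lemmas, which are proved in the Appendix. For $H\in\mathcal M_n$ and $z\ge3$ define

$$
\gamma_j(H)=\inf_{y\in J_j}\min\{d_H(y),|\log f_H(y)|\},\qquad \omega(z)=\min\{z^{2/3},\log(nz)\}\log^8z.
$$

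LEMMA 1. *For $L\ge1$, $\#\{j:\gamma_j(H)\le L\}\lesssim LN(H)$. Consequently $\sum_j(1+\gamma_j(H))^{-2}\lesssim N(H)$.*

LEMMA 2. *Let $A$ be a uniformly random subset of $\{1,\dots,n\}$, independent of $Y$, and let $G=\sum_{i\notin A}\epsilon_{\mu_i}$. Then $E[D(G);\,G\ne0]\lesssim N(\boldsymbol\mu)$.*

LEMMA 3. *For any realization of the counts, any $G,Q\in\mathcal M_n$ and any $\lambda\ge3$,*

$$
\int(\tilde\delta_Q-\delta_G)^2f_G\lesssim\omega(\lambda)\left\{N(G)\log\lambda+\frac{D(G)+\rho(G)+D(Q)+\rho(Q)}{\lambda}\right\}. \tag{9}
$$

PROOF OF THEOREM 1. Take $A$ and $G$ as in Lemma 2. Given $A$, the measure $\hat Q_A$ is independent of $(Y_i)_{i\notin A}$. By Jensen's inequality and (3),

$$
R(\boldsymbol\mu,\hat\Delta)\le2E\sum_{i\notin A}(\tilde\delta_{\hat Q_A}(Y_i)-\mu_i)^2=2E\rho(G)+2E\int(\tilde\delta_{\hat Q_A}-\delta_G)^2f_G,
$$

where the integral is zero if $G=0$. Since $G$ and $G_{\boldsymbol\mu}-G$ have the same law, (4) gives $2E\rho(G)\le R^*$.

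If $G\ne0$, then $D(\hat Q_A)+\rho(\hat Q_A)\le1+D(G)+\rho(G)$. Also $\rho(G)\le R^*$ and $N(G)\le N$. Lemmas 2 and 3 therefore give, for every $\lambda\ge3$,

$$
R(\boldsymbol\mu,\hat\Delta)-R^*\lesssim\omega(\lambda)\{N\log\lambda+R^*/\lambda\}. \tag{10}
$$

Take $\lambda=3+R^*/N$, which is at most $n+3$. □

PROOF OF SUFFICIENCY IN THEOREM 2. Fix $L\ge1$. We show that for all large $n$ and all $\boldsymbol\mu\in[-C_n,C_n]^n$,

$$
N(\boldsymbol\mu)\le C(L+\tau_n)+4R^*(\boldsymbol\mu)/L^2. \tag{11}
$$

If $r_n/\tau_n\to\infty$, this gives $\limsup_n\sup_{\Theta_n}N/R^*\le4/L^2$ for every $L$, and Theorem 1 applies.

If $C_n\ge a_n$, then $N\le4\tau_n$ and (11) holds. Otherwise $N\le2a_n+2$. Some interval $J=J_j$ contains at least $n/N$ coordinates. Call an occupied unit interval *hidden* if all distances between its points and points of $J$ lie in $[L,a_n-L]$. At most $C(L+\tau_n)$ occupied intervals are not hidden.

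Choose a coordinate $v$ from each hidden interval. Then $G_{\boldsymbol\mu}$ dominates the sum, over these $v$, of $\epsilon_v+N^{-1}G_{\boldsymbol\mu}|_J$. Each summand dominates an average of measures $\epsilon_v+m\epsilon_u$ with $u\in J$ and $m=n/(2a_n+2)^2$. By superadditivity it suffices to show that $\rho(\epsilon_d+m\epsilon_0)\ge L^2/4$ for $L\le d\le a_n-L$.

Put $\alpha=\sqrt{2\log m}=\sqrt{2\log n}-o(1)$. Restrict the integral in (4) to the set where $m\phi(y)\ge\phi(y-d)$. This gives

$$
\rho(\epsilon_d+m\epsilon_0)\ge\frac{d^2}2\,\Phi\left(\frac{\alpha^2-d^2}{2d}\right).
$$

For $d\le\alpha$ the right side is at least $L^2/4$. For $d>\alpha$, put $\beta=\sqrt{2\log\log n}$. Then $(d^2-\alpha^2)/(2d)\le d-\alpha\le\beta-1/2$ for large $n$. The right side is then at least $(\log m)\Phi(1/2-\beta)\gtrsim e^{\beta/2}/\beta$, which tends to infinity. □

The empirical Bayes version follows by conditioning on the means.

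COROLLARY 1. *Let the $\mu_i$ be drawn independently from an arbitrary prior $\pi$, which may depend on $n$. Put $N_\pi=\sum_j\min\{1,n\pi(J_j)\}$ and $\lambda=3+n\rho(\pi)/N_\pi$. Then*

$$
ER(\boldsymbol\mu,\hat\Delta)\le n\rho(\pi)+CN_\pi\min\{\lambda^{2/3},\log2n\}\log^9\lambda.
$$

PROOF. Take expectations in (10), and use $EN\le N_\pi$ and $ER^*\le n\rho(\pi)$. □

**4. Lower bounds.** Each argument below averages over random means and uses $ER^*\le n\rho(\pi)$ or a variant of it. Polyanskiy and Wu (2021) pass from empirical Bayes to compound lower bounds in the same way.

Let $\sigma_1,\sigma_2,\dots$ be independent fair signs. Let $m(\eta)$ be the Bayes risk for one observation with mean $\eta\sigma_1$. The Bayes rule is $\eta\tanh(\eta y)$, so $\eta^2/2\le m(\eta)\le\eta^2$ for small $\eta$.

PROOF OF NECESSITY IN THEOREM 2. Pass to a subsequence on which $r_n\le K\tau_n$, with $K\ge1$, and on which $\tau_n$ is bounded or tends to infinity. Constants may now depend on the subsequence. Increasing $r_n$ only shrinks $\Theta_n$. In the first case we may therefore take $r_n$ equal to a constant $r\ge1$. In the second we replace $r_n$ by $\max\{r_n,\min(\tau_n,\sqrt n)\}$, so that $r_n\to\infty$. Put $\eta^2=8r_n/n$, which tends to zero.

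We use priors on $[-C_n,C_n]^n$ under which each coordinate ranges over an interval of length at most 2, and at least $n/2$ coordinates have the form $\theta+\eta\sigma_i$ with a common $\theta$. Except with probability $e^{-cn}$, each sign occurs among these at least $n/8$ times. In that event $R^*\ge(n/4)m(\eta)\ge r_n$, so $\boldsymbol\mu\in\Theta_n$.

Suppose an estimator has risk at most $(1+\varepsilon)R^*$ on $\Theta_n$. After its coordinates are projected onto these intervals, its average risk is at most $(1+\varepsilon)ER^*+4ne^{-cn}$. So it suffices to find such a prior with $ER^*\lesssim r_n$ and with Bayes risk at least $ER^*+cr_n$.

*Case 1: $\tau_n$ is bounded.* Let $\mu_i=\theta+\eta\sigma_i$ for all $i$, where $\theta=\pm n^{-1/2}$ with equal probabilities. Then $ER^*\le nm(\eta)\le8r$. Given $\theta$, the Bayes rule is $\delta_\theta(y)=\theta+\eta\tanh(\eta(y-\theta))$. The average risk of any $\Delta$ is

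$$
nm(\eta)+E\sum_i(\Delta_i-\delta_\theta(Y_i))^2.
$$

Since $\partial\delta_\theta/\partial\theta\ge1/2$, the two possible vectors $(\delta_\theta(Y_i))_{i\le n}$ are always at Euclidean distance at least 1. The two laws of $Y$ are at total variation distance at most $2\Phi(1)-1<1$, as is seen by conditioning on the signs. Hence the last expectation is at least $c$.

*Case 2: $\tau_n\to\infty$.* Choose an absolute constant $S>2$ such that $4E[Z^2;|Z|\ge S/2-1]\le m(1)/3$, where $Z\sim N(0,1)$. Put $\theta=-C_n+1$ and $q=\lfloor r_n/(2KS)\rfloor$. Take $q$ isolated means

$$
\mu_i=\theta+a_n+4+Si+\sigma_i,\qquad i\le q,
$$

and let $\mu_i=\theta+\eta\sigma_i$ for $i>q$. All of them lie in $[-C_n,C_n]$ for large $n$, because $Sq\le\tau_n/2$. The Bayes risk is $(n-q)m(\eta)+qm(1)$, which is $O(r_n)$.

Put $\alpha=\sqrt{2\log n}$ and $\beta=\sqrt{2\log\log n}$. The oracle may use $\theta+\eta\tanh(\eta(y-\theta))$ for $y\le\theta+\alpha+2$, and the isolated mean nearest to $y$ otherwise. The coordinates $i>q$ then contribute on average at most

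$$
(n-q)m(\eta)+CnE[(\alpha+Z)^2;Z>\alpha+1]=(n-q)m(\eta)+o(1).
$$

An isolated mean has the form $\theta+\alpha+x$ with $x\ge\beta+3$. It contributes at most

$$
(\alpha+x+1)^2\Phi(2-x)+4E[Z^2;|Z|\ge S/2-1].
$$

The first term tends to zero uniformly in $x\ge\beta+3$. Therefore $ER^*\le(n-q)m(\eta)+qm(1)/2+o(1)$. Since $q\gtrsim r_n$, the proof is complete. □

One might hope to delete the logarithm from (7), or to lower the exponent $2/3$. Neither is possible.

THEOREM 3. *There is $c>0$ such that, for all large $n$ and every estimator $\Delta$, some $\boldsymbol\mu$ with $N(\boldsymbol\mu)\le3$ satisfies*

$$
R(\boldsymbol\mu,\Delta)-R^*(\boldsymbol\mu)\ge c\sqrt{\log n}+c\{R^*(\boldsymbol\mu)\log(3+R^*(\boldsymbol\mu))\}^{2/3}.
$$

*Hence no estimator satisfies $R-R^*\le CN\lambda^{2/3}\log^\kappa\lambda$ for all $n$ and $\boldsymbol\mu$ if $\kappa<2/3$.*

PROOF. Define $a>0$ by $n\phi(a)=1$, so that $a\asymp\sqrt{\log n}$. Let $k=c_1a/\log a$, where $c_1$ is a small constant. Consider the priors

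$$
\pi_0=\tfrac12(\epsilon_{-a}+\epsilon_a),\qquad \pi_1=(1-k/n)\pi_0+(k/n)\epsilon_0.
$$

For $\theta=0,1$ write $F_\theta=nf_{\pi_\theta}$, $\delta_\theta=\delta_{\pi_\theta}$ and $\rho_\theta=n\rho(\pi_\theta)$. Then

$$
F_0(y)=e^{-y^2/2}\cosh(ay),\qquad\delta_0(y)=a\tanh(ay),\qquad \delta_0-\delta_1=\delta_0\,k\phi/F_1.
$$

We have $\rho_0\le a^2\int\operatorname{sech}(ay)\,dy\lesssim a$. Using the rule $\delta_0$ under $\pi_1$ gives $\rho_1\le\rho_0+ka^2\lesssim ka^2$.

The inequality $(\sqrt{u+v}-\sqrt u)^2\le\min(v,v^2/u)$ yields

$$
\int(\sqrt{F_1}-\sqrt{F_0})^2\lesssim k\int\min(1,ke^{-a|y|})\,dy+\frac{k^2}n\lesssim c_1+o(1).
$$

Fix $c_1$ so small that, for large $n$, the two laws of $n-1$ observations are at total variation distance at most $1/2$.

Let $W=[(\log k)/(2a),(\log k)/a]$. For large $n$ we have on $W$

$$
F_0\ge\sqrt k/3,\qquad k/3\le F_1\le2k,\qquad \delta_0-\delta_1\ge a/12.
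$$

Write $\Delta_i(y)$ for $\Delta_i$ evaluated with $Y_i=y$. The excess of the average risk of $\Delta$ over $\rho_\theta$ is

$$
T_\theta=\frac1n\sum_i\int F_\theta(y)\,E_\theta(\Delta_i(y)-\delta_\theta(y))^2\,dy.
$$

For each $i$ and $y\in W$, the two probabilities $P_\theta(|\Delta_i(y)-\delta_\theta(y)|\ge a/24)$ sum to at least $1/2$. Averaging over $i$ and $y$ shows that

$$
T_0\gtrsim a\sqrt k\log k\qquad\text{or}\qquad T_1\gtrsim ak\log k\asymp a^2.
$$

The function $\Psi(z)=z^{2/3}\{\log^2(3+z)\}^{1/3}$ is increasing. It is concave, being a weighted geometric mean of concave functions. If the asserted inequality failed for all $\boldsymbol\mu\in\{-a,0,a\}^n$, Jensen's inequality would give $T_\theta\le c\sqrt{\log n}+c\Psi(\rho_\theta)$. Thus $T_0\lesssim ca$ and $T_1\lesssim ca^2$, a contradiction when $c$ is small.

For the last assertion, the term $\sqrt{\log n}$ would force $R^*\to\infty$ at the vectors just found. The other term then gives a contradiction. □

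PROPOSITION 1. *For all large $n$ and every estimator $\Delta$, there is $\boldsymbol\mu$ with $N(\boldsymbol\mu)\le2$ at which $R(\boldsymbol\mu,\Delta)\ge c(\log n)^{1/4}$, while some permutation invariant rule has risk at most $C$.*

PROOF. Let $a\asymp\sqrt{\log n}$ solve $n\phi(a)=a^{-1/2}$, and let $\mu_i=a\sigma_i$. The Bayes risk is $a^{3/2}\int e^{-y^2/2}\operatorname{sech}(ay)\,dy\asymp\sqrt a$, so $\Delta$ has at least this risk at some $\boldsymbol\mu\in\{-a,a\}^n$.

If this vector has $p$ positive coordinates, assign $a$ to the $p$ largest observations and $-a$ to the rest. The loss is at most $8a^2$ times the number of pairs with $\mu_i>\mu_l$ and $Y_i<Y_l$. The expected number of such pairs is at most $n^2\Phi(-\sqrt2a)\lesssim a^{-2}$. □

## APPENDIX

PROOF OF LEMMA 1. The points with $d_H\le L+1$ meet at most $CLN(H)$ intervals $J_j$. All other points lie in gaps of the support of length greater than 2. There are at most $N(H)+1$ such gaps, counting the two unbounded ones.

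In one gap write $f_H=f_-+f_+$, separating the atoms on the left from those on the right (one part may vanish). On the interval where $d_H\ge1$ we have $(\log f_-)'\le-1$ and $(\log f_+)'\ge1$. If $|\log f_H|\le L+1$, the larger of $f_\pm$ satisfies $|\log f_\pm|\le L+2$. This confines the point to two intervals of length at most $2L+4$, which proves the first claim. The second follows by summing over dyadic values of $L$. □

PROOF OF LEMMA 2. Fix $I$. Both $X(I)$ and $f_G(I)$ are sums of independent $[0,1]$-valued variables, with the same mean $m=f_{G_{\boldsymbol\mu}}(I)/2$. For such a sum $S$, the Chernoff bound and the inequality $x\log(x/m)-x+m\ge(\sqrt x-\sqrt m)^2$ give

$$
P(|\sqrt S-\sqrt m|\ge t)\le2e^{-t^2}.
$$

Hence $E\exp\{(\sqrt S-\sqrt m)^2/2\}\le3$. By Cauchy–Schwarz, the exponential in (5), with $H=G$, has second moment at most 3.

Let $I\subset J_j$ and $\gamma_j=\gamma_j(G_{\boldsymbol\mu})$. Then $d_G(I)\ge\gamma_j$. The Markov and Chebyshev inequalities give

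$$
E[1\{X(I)\ge1\}/X(I)^2]\lesssim\min(m,1/m).
$$

By continuity, either $f_{G_{\boldsymbol\mu}}\ge e^{\gamma_j}$ throughout $J_j$, or $f_{G_{\boldsymbol\mu}}\le e^{-\gamma_j}$ throughout $J_j$, or $\gamma_j=0$. In each case $\min(m,1/m)\le2e^{-\gamma_j}/|I|$.

The expected term of $D(G)$ indexed by $I$ is therefore at most $C|I|^{3/2}(1+\gamma_j)^{-2}$. Sum over $I\subset J_j$, and then over $j$ using Lemma 1. □

PROOF OF LEMMA 3. Put $P=G+Q$. The symbols $f,s,\delta,V$ without a subscript refer to $P$. Let $E_x$ denote expectation over $U$ drawn from the posterior $\phi(x-u)P(du)/f(x)$. With $g=d(G-Q)/dP\in[-1,1]$, define

$$
r(x)=\frac{f_G(x)-f_Q(x)}{f(x)}=E_xg(U).
$$

The derivative $r'(x)$ is the posterior covariance of $g(U)$ and $U$, so $|r'|\le\sqrt V$. We shall bound the integral of

$$
\mathcal E=(\tilde\delta_Q-\delta_G)^2f_G+(\delta_Q-\delta_G)^2f_Gf_Q/f.
$$

Let $Z_j$ be the sum of $\int_{j-3}^{j+4}Vf$ and all terms of $D(G)$ and $D(Q)$ with $I\subset[j-3,j+4)$. Steps 1–6 prove that, with $z=3+Z_j$ and $\gamma_j=\gamma_j(G)$,

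$$
\int_{J_j}\mathcal E\lesssim(1+\gamma_j)^{-2}+\omega(z)\,1\{\gamma_j\le C\log z\}. \tag{12}
$$

In these steps $j$ is fixed, $x\in[j-2,j+3]$, and $y\in J_j$.

*Step 1: A local scale.* Let $b=b(x)$ be the least $b\ge1$ such that $|s|\le b$ on $[x-1/b,x+1/b]$. If $b>1$, then $|s|=b$ somewhere on this interval. Put

$$
\ell=\log(zb)>1,\qquad \psi=(r'^2+b^2r^2)f.
$$

On $[x-1/b,x+1/b]$, $f$ is within a factor $e$ of $f(x)$. Since $E_xe^{t(U-x)}=e^{t^2/2}f(x+t)/f(x)$,

$$
E_xe^{|U-x|/b}\le2e^{3/2}<9. \tag{13}
$$

Thus $V\lesssim b^2$ and $\psi\lesssim b^2f$. Restricting the integral in (13) to $H\in\{G,Q\}$ and using Jensen's inequality gives

$$
\max\{|s_H(x)|,d_H(x)\}\le b\log\{9f(x)/f_H(x)\}. \tag{14}
$$

Next, let

$$
W(x)=V(x)f(x)^2=\tfrac12\iint(u-v)^2\phi(x-u)\phi(x-v)P(du)P(dv).
$$

This representation shows that $W(x+t)+W(x-t)\ge2e^{-t^2}W(x)$. Integrate over $0\le t\le1/b$ and recall that $\int_{x-1/b}^{x+1/b}Vf\le z$. We get

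$$
V(x)f(x)\lesssim bz. \tag{15}
$$

*Step 2: Agreement on short intervals.* Let $I\subset[x-1/(2b),x+1/(2b)]$ be dyadic, and put $L=\log(z/|I|)$. We claim that

$$
\xi^2:=(\sqrt{f_G(I)}-\sqrt{f_Q(I)})^2\lesssim L. \tag{16}
$$

For $H\in\{G,Q\}$ put $\xi_H=|\sqrt{X(I)}-\sqrt{f_H(I)}|$. By (5) and the definition of $z$,

$$
\xi_H^2\lesssim L+\log(1+d_H(I)),\qquad\text{and}\qquad \xi_H^2\lesssim L+\log X(I)\ \text{ if }X(I)\ge1.
$$

Call $H$ *heavy* if $f_H(I)\ge f(I)/8$. For $x'\in I$, (13) gives

$$
f_H(x')\le\int\phi(x-u)e^{|u-x|/(2b)}H(du)\lesssim e^{-d_H(x)/(2b)}f(x').
$$

So a heavy $H$ has $d_H(I)\lesssim b\le1/|I|$, and hence $\xi_H^2\lesssim L$. If both measures are heavy, (16) follows.

Otherwise exactly one, say $H$, is heavy, and $\xi^2\asymp f_H(I)$. If $X(I)=0$, then $f_H(I)=\xi_H^2\lesssim L$. If $X(I)\ge1$, then $X(I)\le2f_H(I)+2\xi_H^2\lesssim\xi^2+L$. It follows that

$$
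\xi^2\le2\xi_G^2+2\xi_Q^2\lesssim L+\log(\xi^2+L),
$$

which again gives (16).

*Step 3: From intervals to points.* We show that

$$
\psi(x)\lesssim\ell^5b^3. \tag{17}
$$

Put $U_0=U-\delta(x)$. For complex $\zeta$ with $|\zeta|\le1/(4b)$, Cauchy–Schwarz and (13) give $E_x|e^{\zeta U_0}-1|\lesssim|\zeta|\sqrt{V(x)}$. Fix an absolute $c_0\in(0,1/8]$ so that this expectation is at most $1/2$ for $|\zeta|\le2c_0/b$. The formula

$$
r(x+\zeta)-r(x)=\frac{E_x[(g(U)-r(x))(e^{\zeta U_0}-1)]}{E_xe^{\zeta U_0}}
$$

extends $r$ analytically to that disc, and its right side is at most $C\sqrt{V(x)}/b$ in modulus.

Let $T$ be the Taylor polynomial of $r$ at $x$, of degree $K=\lceil\ell\rceil$. Let $\|\cdot\|$ be the supremum norm on $\Gamma=[x-c_0/b,x+c_0/b]$. Cauchy's estimates give $\|r-T\|\lesssim2^{-K}\sqrt{V(x)}/b$. The classical inequalities of Markov and Bernstein for polynomials of degree $K$ [DeVore and Lorentz (1993), Chapter 4] state that

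$$
\|T'\|\le K^2(b/c_0)\|T\|,\qquad |T'(x)|\le K(b/c_0)\|T\|.
$$

Choose a dyadic length $h$ with $c_0/(16bK^2)<h\le c_0/(8bK^2)$. The closure of each dyadic $I\subset\Gamma$ of length $h$ contains a point $x_I$ with $r(x_I)=\{f_G(I)-f_Q(I)\}/f(I)$. By (16),

$$
r(x_I)^2\le2\xi^2/f(I)\lesssim\ell K^2b/f(x).
$$

Every point of $\Gamma$ is within $2h$ of some $x_I$. Markov's inequality therefore gives $\|T\|\le\max_I|T(x_I)|+\|T\|/4$. Bernstein's inequality then gives

$$
\psi(x)\lesssim K^2b^2f(x)\|T\|^2\lesssim\ell K^4b^3+K^24^{-K}V(x)f(x).
$$

By (15), the last term is at most $CK^2$. This proves (17).

We also need a cruder bound that does not involve $b$:

$$
r(x)^2f(x)\lesssim z\kappa^2,\qquad\kappa=1+|s(x)|. \tag{18}
$$

If $b\le4\kappa$, this follows from (17). Otherwise the point $x'$ nearest to $x$ with $|s(x')|=4\kappa$ is within $1/(4\kappa)$ of $x$. Between these two points $f\ge f(x)/e$, and $\int V=|\delta(x')-\delta(x)|\ge2$. Hence $f(x)\lesssim z$, and (18) follows from $|r|\le1$.

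*Step 4: Distant atoms cancel.* From now on $b$ and $\ell$ are evaluated at $y$. Put $t=20\ell$, and let

$$
f_0=\int_{|u-y|\le t+1}\phi(y-u)P(du)
$$

be the contribution of the nearby atoms to $f(y)$. Write $v=u-y$ and $\chi(v)=\min\{1,(v-t)_+\}$. For $k=0,1$ consider

$$
T_k=\int\chi(v)v^k\phi(v)g(u)P(du).
$$

We evaluate $T_k$ through the posterior at $x=y+h$, where $h\in[1,2]$. Let $\Lambda(v)=\phi(v)/\phi(v-h)=e^{-hv+h^2/2}$ and $w(v)=\chi(v)v^k\Lambda(v)$. With $v_0=\delta(x)-y=s(x)+h$,

$$
T_k=f(x)\big\{r(x)w(v_0)+E_x[g(U)(w(U-y)-w(v_0))]\big\}.
$$

The function $w$ vanishes for $v\le t$. For $v>t$, almost everywhere,

$$
|w(v)|+|w'(v)|\lesssim e^{-t/4}e^{-v/8}\sqrt{\Lambda(v)}.
$$

Since $\Lambda$ is monotone, it follows that

$$
|w(v)-w(v_0)|\lesssim e^{-t/4}|v-v_0|\big(\sqrt{\Lambda(v)}+\sqrt{\Lambda(v_0)}\big).
$$

Also $\Lambda(v_0)\le E_x\Lambda(U-y)=f(y)/f(x)$, by Jensen's inequality. Cauchy–Schwarz and (18) now give

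$$
\frac{T_k^2}{f(y)}\lesssim e^{-t/2}\{e^{-|s(x)|/4}r(x)^2f(x)+V(x)f(x)\}\lesssim e^{-t/2}\{z+V(x)f(x)\}.
$$

Averaging over $h$ yields $T_k^2\lesssim e^{-t/2}zf(y)$. The same bound holds, by reflection, with $\chi(-v)$ in place of $\chi(v)$.

The function $F=f_G-f_Q$ satisfies $F^{(k)}(y)=\int v^k\phi(v)g(u)P(du)$ for $k=0,1$, and $r'f=F'-sF$. The remaining weight $1-\chi(v)-\chi(-v)$ vanishes for $|v|\ge t+1$. Therefore

$$
\psi(y)\lesssim\frac{F'(y)^2+b^2F(y)^2}{f(y)}\lesssim(b+t)^2\frac{f_0^2}{f(y)}+(zb)^{-8}. \tag{19}
$$

Now suppose $b\ge4t$. We show that the nearby atoms then create a large Bayes risk. There is $y'$ within $1/b$ of $y$ with $|s(y')|=b$. Suppose $s(y')=b$; the other case is symmetric. Let $x\in[y',y'+1/t]$ and $|u-y|\le t+1$. Since $\delta$ is nondecreasing, $\delta(x)-u\ge b-t-2\ge b/2$. Moreover $\phi(x-u)\ge e^{-3}\phi(y-u)$. Thus $V(x)f(x)\gtrsim b^2f_0$, and integration gives $b^2f_0\lesssim tz$. Inserting this in (19), and using $f_0\le f(y)$, we obtain

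$$
\psi(y)\lesssim\ell z\min\{1,\ell z/f(y)\}+(zb)^{-8}\qquad\text{if }b\ge80\ell. \tag{20}
$$

*Step 5: The error at a point.* All functions are now evaluated at $y$. Call a quantity *negligible* if it is at most $C(1+\gamma_j)^{-2}$. Any fixed positive power of $e^{-|\log f_G|}$ is negligible.

Suppose first that $|r|\le1/2$. Then $f_G\asymp f_Q\asymp f$. The identity $r'=2f_Gf_Q(\delta_G-\delta_Q)/f^2$ gives $(\delta_G-\delta_Q)^2f\lesssim\psi$. If the second line of (6) applies, there is an additional error of order $s_Q^2f_G$. In that case $f_G\le3f_Q<3$ and $s_Q^2\le f_Q^{-1/2}$, so the additional error is at most $Cf_G^{1/2}$ and is negligible. Hence

$$
\mathcal E\lesssim\psi+\text{negligible},\qquad \psi\lesssim b^2f_G. \tag{21}
$$

Suppose next that $|r|>1/2$. Then $b^2f\le4\psi$, so $f\lesssim\ell^5b$ by (17). By (14), both $s_G^2f_G$ and $s_Q^2f_Gf_Q/f$ are at most $Cb^2\sqrt{ff_G}$. If the first line of (6) applies, (14) also gives

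$$
|s_Q|\le b\log(9f)+4b\log(1+|s_Q|),
$$

whence $|s_Q|\lesssim b\ell$. So $|\tilde\delta_Q-y|\lesssim b\ell$ whichever line applies, and

$$
\mathcal E\lesssim\ell^2b^2\sqrt{ff_G}\lesssim\ell^2\psi. \tag{22}
$$

In both cases, then,

$$
\mathcal E\lesssim\ell^2\psi+\text{negligible},\qquad f\lesssim f_G+\ell^5b. \tag{23}
$$

*Step 6: Integration over $J_j$.* Call $y$ *low* if $f_G\le(zb)^{-16}$, *high* if $f_G\ge(zb)^{16}$, and *intermediate* otherwise. At a low point, (21) and (22) give $\mathcal E\lesssim f_G^{1/4}+\text{negligible}$, which is negligible.

At every other point we have two further bounds:

$$
\gamma_j\lesssim b\ell,\qquad b^2\lesssim\log(nz). \tag{24}
$$

The first follows from (14), since $f/f_G\lesssim(zb)^{18}$ by (23). It shows that $\ell^2(zb)^{-8}$ is negligible. For the second we may assume $b>1$. Take $y'$ within $1/b$ of $y$ with $|s(y')|=b$. By Jensen's inequality,

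$$
e^{b^2/2}\le E_{y'}e^{(U-y')^2/2}\le2n/f(y')\lesssim n(zb)^{16},
$$

which implies the bound. The points that are not low fall into three classes.

(a) *$b<80\ell$.* Then $b\lesssim\log z$ and $\ell\lesssim\log z$. At a high point $f\lesssim f_G$, so $d_G\lesssim b$ by (14). At an intermediate point $|\log f_G|\le16\ell$. Either way $\gamma_j\lesssim\log z$. By (17), (23) and (24), apart from a negligible term,

$$
\mathcal E\lesssim\ell^7b^3\lesssim b^2\log^8z\lesssim\omega(z).
$$

(b) *$b\ge80\ell$ and $y$ is high.* By (20) and (23), apart from a negligible term, $\mathcal E\lesssim\ell^4z^2/f_G\lesssim f_G^{-1/2}$. This too is negligible.

(c) *$b\ge80\ell$ and $y$ is intermediate.* For $B$ a power of 2, let $S_B$ be the set of such $y\in J_j$ with $B\le b(y)<2B$. Put $\ell_B=\log(zB)$. If $S_B$ is nonempty, then $B>40$, $\gamma_j\lesssim\ell_B$ and $B^2\lesssim\log(nz)$.

We claim that $|S_B|\lesssim\ell_B/B$. By (23), each $y\in S_B$ is within $1/B$ of a point $y'\in[j-1,j+2]$ with $|s(y')|\ge B$ and $|\log f(y')|\le C\ell_B$. Take two such points at which $s\ge B$. Since $\delta$ is nondecreasing, $(\log f)'=s\ge B-3\ge B/2$ between them. They are therefore within $4C\ell_B/B$ of each other. The same holds for points at which $s\le-B$, and the claim follows.

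By (17), (20) and (23), on $S_B$ we have $\mathcal E\lesssim\ell_B^7\min(B^3,z)$ plus a negligible term. So $S_B$ contributes at most

$$
C\ell_B^8\min(B^2,z/B)\,1\{\gamma_j\le C\ell_B,\ B^2\le C\log(nz)\}.
$$

For $B\le z^2$ we have $\ell_B\asymp\log z$. Summing the geometric series gives at most $C\omega(z)1\{\gamma_j\le C\log z\}$. For $B>z^2$ each term is at most $CB^{-1/3}1\{\gamma_j\le C\log B\}$. These terms sum to at most $Ce^{-c\gamma_j}$, which is negligible. This completes the proof of (12).

*Step 7: Summation over $j$.* Write $z_j=3+Z_j$. The function $\omega$ is increasing, and $\omega(z)\lesssim(z/\lambda)\omega(\lambda)$ for $z\ge\lambda\ge3$.

By Lemma 1, the first terms in (12) sum to at most $CN(G)$. By the same lemma, the second terms with $z_j\le2\lambda$ sum to at most $CN(G)\omega(\lambda)\log\lambda$. Each remaining term is at most $CZ_j\omega(\lambda)/\lambda$. Finally, by (4),

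$$
\sum_jZ_j=7\{D(G)+D(Q)+\rho(P)\}=7(M+\Xi),
$$

where

$$
M=D(G)+D(Q)+\rho(G)+\rho(Q),\qquad \Xi=\int(\delta_Q-\delta_G)^2f_Gf_Q/f\le2n.
$$

We have shown that

$$
\int(\tilde\delta_Q-\delta_G)^2f_G+\Xi\le C\omega(\lambda)\left\{N(G)\log\lambda+\frac{M+\Xi}{\lambda}\right\}.
$$

There is an absolute $\lambda_0$ such that $C\omega(\lambda)/\lambda\le1$ for $\lambda\ge\lambda_0$. For such $\lambda$ the term in $\Xi$ on the right is absorbed by the left side, which gives (9). For $3\le\lambda<\lambda_0$, use the result for $\lambda_0$ and enlarge the constant. □

## REFERENCES

BROWN, L. D. and GREENSHTEIN, E. (2009). Nonparametric empirical Bayes and compound decision approaches to estimation of a high-dimensional vector of normal means. *Ann. Statist.* **37** 1685–1704.

CHEN, J. and WU, Y. (2026). Sharp regret–Hellinger bounds for Gaussian empirical Bayes via polynomial approximation. arXiv:2605.02070.

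DAVIES, P. L. and KOVAC, A. (2004). Densities, spectral densities and modality. *Ann. Statist.* **32** 1093–1136.

DEVORE, R. A. and LORENTZ, G. G. (1993). *Constructive Approximation*. Springer, Berlin.

GREENSHTEIN, E. and RITOV, Y. (2009). Asymptotic efficiency of simple decisions for the compound decision problem. arXiv:0802.1319.

HAN, Y. and NILES-WEED, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.

HUNDRIESER, S. and MANOLE, T. (2026). Minimax optimality of the NPMLE for Gaussian mixtures in Hellinger distance. arXiv:2610.30109.

IGNATIADIS, N. and KANKANALA, S. (2026). Compound decisions and empirical Bayes via Bayesian nonparametrics. arXiv:2602.20115.

JIANG, W. and ZHANG, C.-H. (2009). General maximum likelihood empirical Bayes estimation of normal means. *Ann. Statist.* **37** 1647–1684.

LIANG, Y. and HAN, Y. (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.

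POLYANSKIY, Y. and WU, Y. (2021). Sharp regret bounds for empirical Bayes and compound decision problems. arXiv:2109.03943.

ROBBINS, H. (1951). Asymptotically subminimax solutions of compound statistical decision problems. In *Proc. Second Berkeley Symp. Math. Statist. Probab.* 131–148.

ROBBINS, H. (1956). An empirical Bayes approach to statistics. In *Proc. Third Berkeley Symp. Math. Statist. Probab.* **1** 157–163.

ZHANG, C.-H. (1997). Empirical Bayes and compound estimation of normal means. *Statist. Sinica* **7** 181–193.
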